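\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Asymmetric All-Pay Auctions with\\ Spillovers and Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In many contests, the losing effort changes the value of winning, and contestants do not know each other's strength. We study asymmetric all-pay auctions with both features and a single loser. With two players, equilibrium is unique, whatever the sign and shape of the spillovers and whether types are discrete or continuous. With any number of players, equilibrium is unique for arbitrary asymmetric type distributions, provided that spillovers are common and separable. This solves the standard private-values all-pay auction with $n$ bidders and either $n-1$ identical prizes or concave geometric prizes. A restriction on spillovers cannot be avoided: with three players and two prizes, there can be two equilibria with different payoffs even under complete information.
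\end{abstract}

\section{Introduction}

All-pay auctions are a standard model of lobbying (Che and Gale 1998) and of competition for prizes and promotions (Moldovanu and Sela 2001). Their predictions are most useful when equilibrium is unique. Siegel (2010) proved that it is, under regularity conditions, when $n$ asymmetric players compete for $n-1$ prizes. His theorem assumes that payoffs are commonly known and that there are no \textit{spillovers}, so that a player's value for a prize does not depend on what her rivals do.

Applications often violate both assumptions. A firm that wins an R\&D race earns more when its lead is large, and it rarely knows its rival's cost of research. When the weakest member of a team is to be dismissed, the value of keeping one's job may depend on the weakest performance, and each member knows her own ability better than her colleagues do.

Betto and Thomas (2024) allow general spillovers between two completely informed players. They point to the difficulty of characterizing asymmetric equilibria among more players once spillovers or private information are present. This paper allows both at once, and has three main results.

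First, with two players, equilibrium is unique under general spillovers and independent, ordered private types (Theorem \ref{thm:two}). Private information couples the two players' equilibrium conditions, and spillovers give those conditions a memory whose sign is unrestricted. We show that they nevertheless obey a comparison principle, simply because bidding is costly for the winner as well as the loser. The same principle rules out the payoff reversals found by Betto and Thomas whenever marginal costs are ranked (Theorem \ref{thm:payoffs}).

Second, with any number of players, equilibrium is unique when spillovers are common and separable (Theorem \ref{thm:many}). The type distributions may differ in any way, and may have atoms, gaps and unbounded supports. To our knowledge, this is new even without spillovers.

Third, Siegel's theorem does not survive general spillovers. We construct a contest with three completely informed players and two prizes that has two equilibria with different payoffs (Theorem \ref{thm:counter}).

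Section \ref{sec:model} sets out the model. Section \ref{sec:two} characterizes the two-player equilibrium, and Section \ref{sec:payoffs} studies its payoffs. Section \ref{sec:many} treats more players and gives applications. Section \ref{sec:lit} discusses earlier work and what remains open. Proofs are in the Appendix.

\section{Model}\label{sec:model}

An \textit{auction} consists of the following.
\begin{enumerate}
\item There are players $I=\{1,\dots,n\}$, $n\ge2$. Player $i$ privately observes a type $\theta_i$ with distribution $F_i$. Its support $\Theta_i\subset\mathbb R$ is closed and bounded below. Higher types are weaker.
\item With probability $z_i\in[0,1)$, Player $i$ is \textit{uncompromising} and her score is $s_i=\infty$. Otherwise she is \textit{normal} and chooses $s_i\in[0,\infty)$. All these draws are independent. The leading case is $z_i=0$.
\item Let $y=\min_j s_j$. If $y<\infty$, one player with score $y$, chosen by a fair lottery, loses. Everyone else wins. A normal player receives
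\[
\mathbf 1\{i\text{ wins}\}\,v_i(s_i;y,\theta_i)-c_i(s_i,\theta_i).
\]
\end{enumerate}

\begin{definition}[Equilibrium]
A strategy of Player $i$ is a joint distribution of $(s_i,\theta_i)$, conditional on being normal, with type marginal $F_i$. A profile of strategies is an equilibrium if, for each $i$, the score $s_i$ is almost surely optimal for type $\theta_i$.
\end{definition}

\subsection{Assumptions}

We maintain five assumptions for every player. Primes on $v_i$ and $c_i$ denote derivatives in the player's own score.

\begin{assumption}[A1, Smoothness]
The functions $v_i,v_i',c_i,c_i'$ are jointly continuous for $0\le y\le s$ and $\theta\in\Theta_i$.
\end{assumption}

\begin{assumption}[A2, Monotonicity]
For $s>0$, both $c_i'$ and $c_i'-v_i'$ are positive.
\end{assumption}

\begin{assumption}[A3, Interiority]
We have $c_i(0,\theta)=0$, and $v_i-c_i$ is bounded above. For each $\varepsilon>0$, the set of $(s,\theta)$ with $s\ge\varepsilon$ and $\max_{y\le s}v_i(s;y,\theta)\ge c_i(s,\theta)$ is bounded.
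\end{assumption}

\begin{assumption}[A4, Discontinuity at ties]
For all $s$ and $\theta$, $v_i(s;s,\theta)>0$.
\end{assumption}

\begin{assumption}[A5, Ordered types]
For $s>0$, both $c_i'$ and $c_i'-v_i'$ are strictly increasing in $\theta$, and $v_i(s;s,\theta)$ is nonincreasing in $\theta$.
\end{assumption}

A1--A4 are versions of the assumptions of Betto and Thomas (2024), imposed at every score. A5 is the usual single-crossing condition, and is vacuous under complete information. Multiplying a type's payoff by a positive constant does not change the game, so private values can be written as private costs.

\subsection{Preliminaries}

Given a strategy profile, let $S_i(s)=\Pr(s_i>s)$, counting uncompromising players. Put
\[
P=\prod_jS_j,\qquad R_i=\prod_{j\ne i}S_j,\qquad H_i=1-R_i .
\]
Thus $H_i$ is the distribution of the lowest score among $i$'s rivals. If Player $i$ won all ties, her payoff would be
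\[
U_i(s,\theta)=\int_{[0,s]}v_i(s;y,\theta)\,dH_i(y)-c_i(s,\theta).
\]
By Fubini's theorem, for $r<s$,
\begin{equation}\label{eq:inc}
U_i(s,\theta)-U_i(r,\theta)=\int_{(r,s]}v_i(y;y,\theta)\,dH_i(y)-\int_r^sM_i(x,\theta)\,dx ,
\end{equation}
where $M_i(x,\theta)=c_i'(x,\theta)-\int_{[0,x]}v_i'(x;y,\theta)\,dH_i(y)$. This expected marginal cost is an average of $c_i'$ and $c_i'-v_i'$. For $x>0$ it is therefore positive and strictly increasing in $\theta$.

Let $V_i(\theta)=\sup_sU_i(s,\theta)$ and $B_i=\{(s,\theta):U_i(s,\theta)=V_i(\theta)\}$. For $p\in[z_i,1)$, define the type and score quantiles
\[
\vartheta_i(p)=\inf\{\theta:z_i+(1-z_i)F_i(\theta)>p\},\qquad \sigma_i(p)=\inf\{s\ge0:S_i(s)\le p\}.
\]
Both are right-continuous. We set $\vartheta_i(1)=\sup\Theta_i$. A player's \textit{support} is the support of her score when she is normal.

\begin{lemma}\label{lem:basic}
An equilibrium exists. In any equilibrium, $\bar s=\min\{s:P(s)=\prod_jz_j\}$ is finite and positive, and the following hold.
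\begin{enumerate}[label=(\roman*)]
\item $S_i(\bar s)=z_i$ for all $i$, and at most one player has a mass point at zero.
\item There are no mass points in $(0,\bar s)$. A mass point at $\bar s$ requires $S_l(\bar s-)=0$ for at least two other players $l$.
\item Every $s\in(0,\bar s)$ is in at least two supports, and each $S_i$ is locally Lipschitz on $(0,\bar s)$.
\item Player $i$'s strategy is the distribution of $(\sigma_i(p),\vartheta_i(p))$ for $p$ uniform on $(z_i,1)$. This pair belongs to $B_i$ for every $p\in[z_i,1)$.
\item For Lebesgue-almost every $s$ in $i$'s support, $S_i(s)<1$ and $v_i(s;s,\theta)H_i'(s)=M_i(s,\theta)$ at $\theta=\vartheta_i(S_i(s))$.
\end{enumerate}
\end{lemma}

By (iv), the score distributions determine the equilibrium.

\section{Characterization of equilibrium}\label{sec:two}

In this section and the next, $n=2$. We take $z_1=z_2=0$, which amounts to replacing $v_i$ with $(1-z_{-i})v_i$. Write $G_i=1-S_i$ and $g_i=G_i'$. We add a technical condition that is vacuous under complete information.

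\begin{assumption}[A6, Two-player regularity]
Each $\Theta_i$ is compact. The functions $v_i,v_i',c_i'$ are Lipschitz in $\theta$, uniformly over bounded scores. If $\Theta_i$ is infinite, then $c_{-i}'(0,\theta)>0$ for all $\theta\in\Theta_{-i}$.
\end{assumption}

\begin{theorem}\label{thm:two}
Under A1--A6, a two-player auction has a \textbf{unique equilibrium}. Its score distributions are the only distribution functions $G_1,G_2$ that, for some $\bar s>0$, are Lipschitz on $[0,\bar s]$ and satisfy
\begin{equation}\label{eq:bc}
G_1(\bar s)=G_2(\bar s)=1,\qquad G_1(0)G_2(0)=0,
\end{equation}
and, for $i=1,2$ and almost every $s\in(0,\bar s)$,
\begin{equation}\label{eq:foc}
g_{-i}(s)=\frac{c_i'(s,t_i(s))-\int_{[0,s]}v_i'(s;y,t_i(s))\,dG_{-i}(y)}{v_i(s;s,t_i(s))},\qquad t_i(s):=\vartheta_i(1-G_i(s)).
\end{equation}
\end{theorem}

To see the difficulty, suppose that Player 2 puts more mass at zero in one equilibrium than in another. Each low score then comes from a stronger type of Player 2, so Player 1's density must be lower. Each score then comes from a weaker type of Player 1, so Player 2's density must be higher. If this continued, the two distributions could not reach one together in both equilibria. But the integral in \eqref{eq:foc} can work in the opposite direction. Extra mass at low scores may lower Player 1's marginal cost, and with it Player 2's density, at later scores.

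The following lemma shows that this effect never overturns the ranking of the distribution functions. Let $k(s,y)$ be bounded and Borel on $0\le y\le s\le b$. For a Lipschitz function $X$ on $[0,b]$, define
\[
(LX)(s)=X'(s)+\int_{[0,s]}k(s,y)\,dX(y),
\]
where the signed measure $dX$ has mass $X(0)$ at zero and density $X'$.

\begin{lemma}[Comparison principle]\label{lem:comp}
Suppose that there is a Lipschitz function $G\le1$ on $[0,b]$, with $G(0)\ge0$, such that $\gamma:=LG$ has the following property. For each $\varepsilon>0$ there is $m>0$ with
\begin{equation}\label{eq:dom}
\gamma(s)\ge m+\max\{0,k(s,y)\}\quad\text{for almost every }s\in[\varepsilon,b]\text{ and all }y\le s.
\end{equation}
If $D$ is Lipschitz, $D(0)\ge0$, and $LD\ge0$ almost everywhere, then $D\ge0$ on $[0,b]$. Moreover, $D(b)>0$ unless $D\equiv0$.
\end{lemma}

The kernel may have either sign and any size. We apply the lemma to the operator $L_i$ with kernel
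\[
k_i(s,y)=\frac{v_i'(s;y,t_i(s))}{v_i(s;s,t_i(s))}.
\]
Equation \eqref{eq:foc} says that $L_iG_{-i}=c_i'(s,t_i(s))/v_i(s;s,t_i(s))$. So the equilibrium distribution $G_{-i}$ can itself serve as $G$, and \eqref{eq:dom} follows from A2 and compactness of $\Theta_i$. The lemma implies that two equilibria have the same mass points. A local estimate, which allows $\vartheta_i$ to jump, then shows that they coincide.

Under complete information, $L_i$ depends only on primitives, and the equilibrium comes from linear Volterra equations. We drop $\theta$ from the notation in this case.

\begin{corollary}\label{cor:complete}
Suppose that information is complete. Let $\tilde G_{-i}$ solve $L_i\tilde G_{-i}=c_i'(s)/v_i(s;s)$ with $\tilde G_{-i}(0)=0$, and let $E_i$ solve $L_iE_i=0$ with $E_i(0)=1$. Then $\bar s$ is the first score at which $\tilde G_1$ or $\tilde G_2$ reaches one, $E_i>0$ on $[0,\bar s]$, and
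\[
G_{-i}(s)=\tilde G_{-i}(s)+\bigl[1-\tilde G_{-i}(\bar s)\bigr]\frac{E_i(s)}{E_i(\bar s)} .
\]
\end{corollary}

Theorem 1 in the arXiv version of Betto and Thomas (2024) has this formula with $E_i\equiv1$. That is correct if there is no mass point or if $v_i(s;0)$ is constant in $s$. Otherwise the factor $E_i$ is needed. For example, without spillovers, indifference gives $G_{-i}(s)=[c_i(s)+v_i(0)G_{-i}(0)]/v_i(s)$. The correction changes neither $\bar s$ nor the identity of the player with the mass point.

\section{Payoffs}\label{sec:payoffs}

Betto and Thomas show that, with spillovers, the player with higher costs can be the one who earns a positive payoff. Marginal costs cross in their example. Their Proposition 1 lists five necessary conditions for such a reversal when marginal costs are ranked. In fact, no reversal is possible in that case.

\begin{theorem}\label{thm:payoffs}
Consider two-player auctions that satisfy A1--A6.
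\begin{enumerate}[label=(\roman*)]
\item Hold $v_1,v_2,F_1,F_2$ fixed, weakly raise $c_1'$, and weakly lower $c_2'$. Then the payoff of Player 1's weakest type weakly falls, and that of Player 2's weakest type weakly rises.
\item Suppose that information is complete, $v_1=v_2$, and $c_1'(s)<c_2'(s)$ for all $s>0$. Then Player 1's payoff is positive and Player 2's is zero.
\end{enumerate}
\end{theorem}

Thus a completely informed player can gain from a handicap only if it lowers her marginal cost at some score.

\section{More players}\label{sec:many}

\subsection{Common spillovers}

We return to arbitrary $n$ and $z_1,\dots,z_n$, and no longer impose A6.

\begin{definition}[Common separable spillovers]
Spillovers are common and separable if $\Theta_i\subset(0,\infty)$ and
\[
v_i(s;y,\theta)=w(y)+\delta[c(s)-c(y)],\qquad c_i(s,\theta)=(\theta+\delta)c(s)
\]
for all $i$. Here $\delta\ge0$, $w$ is positive and continuous, and $c$ is continuously differentiable with $c(0)=0$ and $c'(s)>0$ for $s>0$.
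\end{definition}

Equivalently, each player pays a private cost $\theta_ic(s_i)$, everyone pays an attrition cost $\delta c(y)$, and each winner receives $w(y)$. The function $w$ need not be monotone. All our assumptions hold automatically except A3, which holds, for instance, if $w$ is bounded and $c$ is not.

Define the index
\[
a_i(p)=p\,\vartheta_i(p)\quad\text{for }p\in[z_i,1),\qquad a_i(1)=\infty .
\]
Suppose that $S_1,\dots,S_n$ are positive and that at least two are below one. Their \textit{threshold} is the positive solution $A$ of
\begin{equation}\label{eq:A}
\sum_j\bigl(A-a_j(S_j)\bigr)^+=A+\delta P .
\end{equation}
The left side minus the right is convex in $A$, negative for small $A>0$, and unbounded above. So the threshold exists, is unique, and is nondecreasing in each index and in $P$.

\begin{theorem}\label{thm:many}
Under A1--A5, an auction with common separable spillovers has a \textbf{unique equilibrium}, for every $n$ and all $F_1,\dots,F_n$. It is given by the only $\bar s>0$ and $S_1,\dots,S_n$ with the following properties.
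\begin{enumerate}[label=(\roman*)]
\item Each $S_i:[0,\bar s]\to[z_i,1]$ is continuous and nonincreasing, is positive and locally Lipschitz on $(0,\bar s)$, and has $S_i(\bar s)=z_i$.
\item At most one player has $S_i(0)<1$. For each $s>0$, at least two have $S_i(s)<1$.
\item For almost every $s\in(0,\bar s)$, with $A(s)$ the threshold at $s$,
\begin{equation}\label{eq:ode}
-\frac{S_i'(s)}{S_i(s)}=\frac{c'(s)}{w(s)}\cdot\frac{\bigl(A(s)-a_i(S_i(s))\bigr)^+}{P(s)} .
\end{equation}
\end{enumerate}
\end{theorem}

The theorem builds the equilibrium downward from the top score. The players who are active at any point are those whose index lies below the threshold. A player drops out for good when $S_i$ reaches one. The construction stops when at most one player has types left, and those types choose zero.

The proof has two parts. A player's decision to skip an interval of scores depends on her payoffs over the whole interval, so it is not clear that a local rule such as \eqref{eq:ode} holds. We show that it does, because the threshold falls as the score rises. We then compare two solutions at equal values of $P$ rather than at equal scores. The distance $\sum_i|\log\hat S_i-\log S_i|$ cannot grow as $P$ rises, and it vanishes at the top.

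\begin{corollary}\label{cor:many}
In the equilibrium of Theorem \ref{thm:many}:
\begin{enumerate}[label=(\roman*)]
\item Each type's probability of losing is independent of $w$ and $c$.
\item If $z_i=z_j$ and $F_i\ge F_j$, then $S_i\ge S_j$. In particular, ex ante identical players use the same strategy.
\end{enumerate}
\end{corollary}

\subsection{Applications}

\begin{example}[Identical prizes]
Let $n$ bidders compete in an ordinary all-pay auction for $n-1$ objects. Their values $\nu_i$ are independent, positive and bounded above, but otherwise arbitrarily distributed. Theorem \ref{thm:many} applies with $\theta_i=1/\nu_i$, $w=1$, $c(s)=s$ and $\delta=z_i=0$. It also applies if the bidders share a constant absolute risk aversion $\rho>0$. After an affine rescaling of each type's utility, this is the case $w(y)=e^{\rho y}$, $c(s)=(e^{\rho s}-1)/\rho$, $\delta=\rho$ and $\theta_i=\rho/(e^{\rho\nu_i}-1)$.
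\end{example}

\begin{example}[Concave geometric prizes]
Let a contestant who outranks $k$ rivals receive $1-z^k$, where $z\in(0,1)$, and let her pay $\theta_ic(s_i)$, with $c$ unbounded. This is a contest in the style of Moldovanu and Sela (2001), with $n$ distinct prizes and asymmetric contestants. The prize equals the probability that at least one of $k$ rivals is normal when each is uncompromising with probability $z$. Expected payoffs are therefore those of our model with $z_i=z$, $w=1$ and $\delta=0$, and equilibrium is unique.
\end{example}

\begin{example}[War of attrition with costly preparation]
Let $z_i=0$, and let the preparation costs $\theta_1\ge\dots\ge\theta_n$ be commonly known. Substitution in \eqref{eq:A} and \eqref{eq:ode} gives $S_i(s)=\min\{1,\alpha(s)/\theta_i\}$, where
\[
\int_0^s\frac{c'(x)}{w(x)}\,dx=\int_{\alpha(s)}^{\theta_2}\frac{[\#\{i:\theta_i>x\}-1]\,\Pi(x)}{x\,[x+\delta\Pi(x)]}\,dx,\qquad \Pi(x)=\prod_i\min\{1,x/\theta_i\}.
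\]
Player 1 concedes at once with probability $1-\theta_2/\theta_1$. The others begin to concede in order of increasing strength.
\end{example}

\subsection{General spillovers}

Theorems \ref{thm:two} and \ref{thm:many} suggest that uniqueness might hold whenever there is one loser. It does not.

\begin{theorem}\label{thm:counter}
There is a complete-information auction with $n=3$, $z_1=z_2=z_3=0$ and positive prize values that satisfies A1--A5 and has two equilibria. In one, only Player 1 has a positive payoff. In the other, only Player 3 does.
\end{theorem}

In each equilibrium, one of Players 1 and 3 stays away from low scores. This changes the distribution of the losing score that she faces. Through the spillover, it gives her exactly the marginal cost at high scores that makes staying away optimal.

\section{Related literature and conclusions}\label{sec:lit}

We have shown that spillovers and private information together leave the two-player all-pay auction with a unique prediction. With more players and one loser, the same is true of common separable spillovers, but not of all spillovers.

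The closest paper is Betto and Thomas (2024). We use their payoff specification and their observation that the equilibrium conditions are Volterra equations. Under complete information the two players' equations are linear and separate, whereas \eqref{eq:foc} is a coupled nonlinear system. Their payoff comparisons restrict the sign or size of the spillovers, and Lemma \ref{lem:comp} does not. With more players, they construct symmetric equilibria and equilibria with two participants. Baye, Kovenock and de Vries (2012) study symmetric equilibria under affine spillovers.

For two privately informed bidders, uniqueness results are due to Amann and Leininger (1996), Lizzeri and Persico (2000), Siegel (2014), and Lu and Parreiras (2017). The last three allow interdependent values, which we do not. In these papers the first-order conditions lack the memory term that Lemma \ref{lem:comp} controls. Existence in general all-pay contests is due to Olszewski and Siegel (2023). We include a short proof, in the manner of Simon and Zame (1990), only to be self-contained.

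With three or more asymmetric players, Clark and Riis (1998), Siegel (2010) and Xiao (2016) treat complete information. Parreiras and Rubinchik (2010) and Kirkegaard (2013) study private information with a single prize. Equation \eqref{eq:A} is a relative of the hazard-rate fixed point in Siegel's algorithm. The closest result to Theorem \ref{thm:many} is due to Li (2023), who proves uniqueness in a multiplayer war of attrition with continuous positive type densities and stubborn types; see also Kambe (2019). Staggered entry, a falling aggregate hazard rate and a backward construction all appear in Li's paper. The winners there pay nothing for their own scores, and the proof rests on a saddle-path analysis. Working down from the top bid is also familiar from first-price auctions (Lebrun 1999).

Three ideas in the proofs come from analysis. Lemma \ref{lem:comp} uses a sliding argument of the kind used for maximum principles. The local estimate for Theorem \ref{thm:two} uses the fact that solutions cross discontinuities at positive speed, as in Bressan (1988). The contraction for Theorem \ref{thm:many} reflects the principle of Crandall and Tartar (1980) that maps preserving order and total mass are nonexpansive in $L^1$.

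Our results do not cover correlated types, or identical prizes with two or more losers. In the latter case uniqueness can fail even without spillovers or private information (Baye, Kovenock and de Vries 1996). We do not know whether Theorem \ref{thm:two} holds for unbounded types, or whether Theorem \ref{thm:many} holds for spillovers that are common but not separable. Appendix II shows that Theorem \ref{thm:two} fails if spillovers also reach the loser's marginal cost.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amann, E. and W. Leininger (1996). Asymmetric all-pay auctions with incomplete information: the two-player case. \textit{Games and Economic Behavior} 14, 1--18.
\item Baye, M., D. Kovenock and C. de Vries (1996). The all-pay auction with complete information. \textit{Economic Theory} 8, 291--305.
\item Baye, M., D. Kovenock and C. de Vries (2012). Contests with rank-order spillovers. \textit{Economic Theory} 51, 315--350.
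\item Betto, M. and M. W. Thomas (2024). Asymmetric all-pay auctions with spillovers. \textit{Theoretical Economics} 19, 169--206. arXiv:2106.08496.
\item Bressan, A. (1988). Unique solutions for a class of discontinuous differential equations. \textit{Proceedings of the AMS} 104, 772--778.
\item Che, Y.-K. and I. Gale (1998). Caps on political lobbying. \textit{American Economic Review} 88, 643--651.
\item Clark, D. and C. Riis (1998). Competition over more than one prize. \textit{American Economic Review} 88, 276--289.
\item Crandall, M. and L. Tartar (1980). Some relations between nonexpansive and order preserving mappings. \textit{Proceedings of the AMS} 78, 385--390.
\item Kambe, S. (2019). An $N$-person war of attrition with the possibility of a noncompromising type. \textit{Theoretical Economics} 14, 849--886.
\item Kirkegaard, R. (2013). Handicaps in incomplete information all-pay auctions with a diverse set of bidders. \textit{European Economic Review} 64, 98--110.
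\item Lebrun, B. (1999). First price auctions in the asymmetric $N$ bidder case. \textit{International Economic Review} 40, 125--142.
\item Li, H. (2023). Multiple-player war of attrition with asymmetric private values. arXiv:2302.09427.
\item Lizzeri, A. and N. Persico (2000). Uniqueness and existence of equilibrium in auctions with a reserve price. \textit{Games and Economic Behavior} 30, 83--114.
\item Lu, J. and S. Parreiras (2017). Monotone equilibrium of two-bidder all-pay auctions redux. \textit{Games and Economic Behavior} 104, 78--91.
\item Moldovanu, B. and A. Sela (2001). The optimal allocation of prizes in contests. \textit{American Economic Review} 91, 542--558.
\item Olszewski, W. and R. Siegel (2023). Equilibrium existence in games with ties. \textit{Theoretical Economics} 18, 481--502.
\item Parreiras, S. and A. Rubinchik (2010). Contests with three or more heterogeneous agents. \textit{Games and Economic Behavior} 68, 703--715.
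\item Siegel, R. (2010). Asymmetric contests with conditional investments. \textit{American Economic Review} 100, 2230--2260.
\item Siegel, R. (2014). Asymmetric all-pay auctions with interdependent valuations. \textit{Journal of Economic Theory} 153, 684--702.
\item Simon, L. and W. Zame (1990). Discontinuous games and endogenous sharing rules. \textit{Econometrica} 58, 861--872.
\item Xiao, J. (2016). Asymmetric all-pay contests with heterogeneous prizes. \textit{Journal of Economic Theory} 163, 178--221.
\end{list}}

\section{Appendix}

\subsection*{Appendix I\quad Proofs}

\paragraph{Proof of Lemma \ref{lem:basic}}
\begin{proof}
Fix any profile. By A1 and A4, $U_i$ is upper semicontinuous, right-continuous in $s$, and continuous in $\theta$. So $V_i$ is lower semicontinuous and $B_i$ is closed. Since $V_i(\theta)\ge U_i(0,\theta)\ge0$, A3 makes $B_i\cap\{s\ge\varepsilon\}$ compact for each $\varepsilon>0$. It also gives a number $T$, independent of the profile, such that $U_i<0$ at all scores $s\ge T$.

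The true payoff equals $U_i$ except at the countably many atoms of $H_i$, where it is strictly smaller. Its supremum is therefore $V_i$. Hence a profile is an equilibrium exactly when, for each normal player, almost surely $(s_i,\theta_i)\in B_i$ and $s_i$ is not an atom of $H_i$.

\textit{Existence.} Restrict scores to $\{0,T/k,\dots,T\}$. Let each type choose each score with probability proportional to $\exp(\beta\cdot\text{payoff})$. This defines a continuous map on profiles of score distributions, which has a fixed point by Brouwer's theorem. For large $\beta$, every type is then within $1/k$ of her best payoff on the grid.

Consider the joint law of the types, the scores and the identity of the loser, treating the score $\infty$ as an isolated point. These laws are tight, so they converge along a subsequence as $k\to\infty$. In the limit the players' pairs $(s_i,\theta_i)$ are independent and define a strategy profile, and the loser has a lowest score. Let $U_i$ and $V_i$ refer to this profile. Let $\pi_i$ be $i$'s realized payoff, set to zero if she is uncompromising. It is a continuous function of the types, scores and loser, and it is bounded above. Therefore
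\[
(1-z_i)\!\int\! V_i\,dF_i\le\liminf_k\mathbb E^k\pi_i\le\mathbb E\pi_i\le\mathbb E\bigl[\mathbf 1\{s_i<\infty\}U_i(s_i,\theta_i)\bigr]\le(1-z_i)\!\int\! V_i\,dF_i .
\]
The first inequality follows from Fatou's lemma, since a type can approximate on the grid any score that is not an atom of $H_i$. The third follows from A4. Equality holds throughout. So $(s_i,\theta_i)\in B_i$ almost surely, and $i$ almost never loses a tie. Every tie for a finite lowest score has a loser, so such ties have probability zero. The limit profile is an equilibrium.

Now fix an equilibrium. By compactness, each positive score in $i$'s support is paired in $B_i$ with some type. Equation \eqref{eq:inc} gives two facts for $s>0$.
\begin{enumerate}[label=(\alph*)]
\item If $H_i$ is constant on some interval $(s-\varepsilon,s]$, then $s$ is not in $i$'s support, because $U_i$ is strictly decreasing there.
\item If $H_i$ jumps at $s$, then $i$'s support misses some interval $(s-\varepsilon,s)$. Indeed, moving up to $s$ yields a gain bounded away from zero at a cost of order $\varepsilon$, uniformly over the compact set of relevant types.
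\end{enumerate}

\textit{Part (i).} Normal scores are at most $T$, so $\bar s$ is finite. If $\prod_jz_j>0$, then $S_i(\bar s)=z_i$ for all $i$ by definition. Otherwise $S_j(\bar s)=0$ for some $j$, and (a) shows that no normal rival of $j$ scores above $\bar s$. If two players had mass points at zero, each would choose an atom of her own $H_i$. So at most one does, and $\bar s>0$. Note that $P>0$ on $[0,\bar s)$.

\textit{Part (ii).} Suppose that $j$ has a mass point at $s\in(0,\bar s]$. Let $Z=\{l:S_l(s-)=0\}$. This set excludes $j$, and it is empty if $s<\bar s$. If $Z$ is empty, $H_i$ jumps at $s$ for every $i\ne j$. By (b), and because players avoid such atoms, no rival of $j$ has mass in $(s-\varepsilon,s]$ for small $\varepsilon$. This contradicts (a) for $j$. If $Z=\{l\}$, then $H_l$ jumps at $s$. By (b), $S_l=0$ just below $s$, which contradicts $P>0$.

\textit{Part (iii).} If $s\in(0,\bar s)$ is in at most one support, then by (a) it is in none. Let $t\le\bar s$ be the next score in any support. Then $S_l(t-)=S_l(s)>0$ for all $l$, so there is no mass point at $t$ by (ii). This contradicts (a) at $t$.

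Next fix $j$ and $0<\varepsilon\le r<s\le b<\bar s$. There are $i\ne j$ and $\theta$ with $(r,\theta)\in B_i$. Since $U_i(s,\theta)\le U_i(r,\theta)$, equation \eqref{eq:inc} and compactness give $R_i(r)-R_i(s)\le C(s-r)$, with $C$ depending only on $\varepsilon$ and $b$. The left side is at least $P(b)[S_j(r)-S_j(s)]$.

\textit{Part (iv).} By \eqref{eq:inc} and A5, $U_i(s,\theta)-U_i(r,\theta)$ is strictly decreasing in $\theta$ when $r<s$. So within $B_i$, a strictly higher type has a weakly lower score. The only joint distribution with the given marginals that is supported on such a set is the stated quantile coupling. Thus $(\sigma_i(p),\vartheta_i(p))\in B_i$ for almost every $p$. Right-continuity and closedness extend this to every $p\in[z_i,1)$.

\textit{Part (v).} Apart from zero and the countably many right endpoints of gaps, each $s$ in the support has $S_i(s)<1$ and $s=\sigma_i(S_i(s))$. By (iv), it is optimal for type $\vartheta_i(S_i(s))$. Differentiate \eqref{eq:inc} at any such $s\in(0,\bar s)$ where $H_i$ is differentiable.
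\end{proof}

\paragraph{Proof of Lemma \ref{lem:comp}}
\begin{proof}
A linear Volterra equation of the second kind with bounded kernel and forcing term has a unique bounded solution, given by its Neumann series. The solution is nonnegative if the kernel and the forcing term are.

\textit{Step 1.} Let $X\le1$ be Lipschitz, with $X(0)\ge0$ and $LX\ge\gamma$. By the definition of $L$,
\[
X'(s)=[LX(s)-\gamma(s)]+\gamma(s)[1-X(s)]+\int_{[0,s]}[\gamma(s)-k(s,y)]\,dX(y).
\]
Regard the first two terms and the contribution of the mass $X(0)$ as a forcing term. This is then a Volterra equation for $X'$ with nonnegative data, so $X'\ge0$. Take $m$ from \eqref{eq:dom} with $\varepsilon=b/2$. The same identity now gives $X'\ge m(1-X)+mX=m$ on $[b/2,b]$. Hence
\begin{equation}\label{eq:room}
1-X(s)\ge X(b)-X(s)\ge\tfrac m2(b-s)\qquad\text{for all }s\in[0,b].
\end{equation}

\textit{Step 2.} We claim that $D(b)\le0$ implies $D\le0$ on $[0,b]$. If not, there is a largest $\mu\ge0$ such that $X=G+\mu D\le1$. Step 1 applies to $X$. If $C>0$ is a Lipschitz constant for $D$, then $D(s)\le C(b-s)$. By \eqref{eq:room}, $X+\frac m{2C}D\le1$, which contradicts the choice of $\mu$.

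\textit{Step 3.} The hypotheses remain true when $b$ is reduced. So Step 2 shows that $D(0)>0$ implies $D>0$ on $[0,b]$. In general, let $E$ solve $LE=0$ with $E(0)=1$. Then $D+\eta E>0$ for every $\eta>0$, so $D\ge0$. If $D(b)=0$, Step 2 gives $D\equiv0$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:two}}
\begin{proof}
By Lemma \ref{lem:basic}, an equilibrium exists, both supports are $[0,\bar s]$, and there are no positive mass points. So \eqref{eq:bc} and \eqref{eq:foc} hold. The right side of \eqref{eq:foc} is bounded, so the $G_i$ are Lipschitz on $[0,\bar s]$. It remains to show that this system has at most one solution. In any solution, A2 gives $g_i>0$ almost everywhere, so $G_i$ is strictly increasing on $[0,\bar s]$.

\textit{Step 1: the mass points.} Let $G$ and $\hat G$ be solutions with top scores $\bar s$ and $\hat s$, and put $b=\min\{\bar s,\hat s\}$. For later use, we allow $\hat G$ to correspond to other costs, with $\hat c_1'\ge c_1'$ and $\hat c_2'\le c_2'$. We show that
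\begin{equation}\label{eq:atoms}
\hat G_2(0)\le G_2(0)\qquad\text{and}\qquad\hat G_1(0)\ge G_1(0).
\end{equation}
Define $L_i$ using $G$, and let
\[
\hat\varphi_i(s,\theta)=\frac{\hat c_i'(s,\theta)-\int_{[0,s]}v_i'(s;y,\theta)\,d\hat G_{-i}(y)}{v_i(s;s,\theta)} .
\]
This function is increasing in $\theta$ by A2 and A5. Subtracting the two versions of \eqref{eq:foc} gives
\begin{equation}\label{eq:diff}
L_i(\hat G_{-i}-G_{-i})=\hat\varphi_i(s,\hat t_i)-\hat\varphi_i(s,t_i)+\frac{\hat c_i'(s,t_i)-c_i'(s,t_i)}{v_i(s;s,t_i)} .
\end{equation}
Put $D_1=G_1-\hat G_1$ and $D_2=\hat G_2-G_2$. Where $D_1\ge0$ we have $\hat t_1\ge t_1$, and so $L_1D_2\ge0$. Where $D_2\ge0$ we have $\hat t_2\le t_2$, and so $L_2D_1\ge0$.

Suppose that $D_2(0)>0$. Then $\hat G_1(0)=0$, so $D_1(0)\ge0$. If $D_2$ had a first zero $s_0\le b$, Lemma \ref{lem:comp} would give $D_1\ge0$ on $[0,s_0]$. A second application would give $D_2(s_0)>0$. Therefore $D_2>0$ on $[0,b]$, and by the lemma $D_1\ge0$ there. Now $D_2(b)>0$ implies $G_2(b)<1$, so $b=\hat s<\bar s$. But then $D_1(b)=G_1(b)-1<0$, a contradiction. This proves the first inequality in \eqref{eq:atoms}. Exchanging both the players and the solutions proves the second.

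From now on $\hat c_i=c_i$. By symmetry, \eqref{eq:atoms} gives $\hat G_i(0)=G_i(0)$ for both players.

\textit{Step 2: the densities.} Let $[0,s_0]$ be the largest initial interval in $[0,b]$ on which the solutions agree. If $s_0=b$, they are identical. Otherwise let $J=(s_0,s_0+\eta]$ for small $\eta$, and put $N_i=\int_J|\hat g_i-g_i|$. Then $|\hat G_i-G_i|\le N_i$ on $J$. By \eqref{eq:diff} and A6, there is $C$, independent of $\eta$, with
\begin{equation}\label{eq:local}
N_{-i}\le C\eta N_{-i}+C\int_J|\hat t_i-t_i|\,ds .
\end{equation}
The functions $t_i$ and $\hat t_i$ have the same right limit at $s_0$, because $G_i$ and $\hat G_i$ are continuous, strictly increasing and equal at $s_0$. So their values on $J$ lie in an interval of length $\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$.

If $\Theta_i$ is finite, the integral in \eqref{eq:local} vanishes for small $\eta$. If $\Theta_i$ is infinite, then $g_i\ge m$ almost everywhere on $[0,\bar s]$ for some $m>0$. Away from zero this follows from A2. Near zero it follows from A6, since $M_{-i}\ge(1-G_i)c_{-i}'$ and $G_i(0)<1$.

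On $J$, we have $t_i\ge\theta$ exactly when $G_i\le1-F_i(\theta-)$, and likewise for $\hat t_i$. If just one of $t_i(s)$ and $\hat t_i(s)$ is at least $\theta$, then $G_i(s)$ is within $N_i$ of $1-F_i(\theta-)$. Such scores have measure at most $2N_i/m$. Integrating over $\theta$ gives
\[
\int_J|\hat t_i-t_i|\,ds\le2\omega(\eta)N_i/m .
\]
For small $\eta$, \eqref{eq:local} now yields $N_1+N_2\le(N_1+N_2)/2$. So the solutions agree on $J$, contrary to the choice of $s_0$.
\end{proof}

\paragraph{Proof of Corollary \ref{cor:complete}}
\begin{proof}
By linearity, $G_{-i}=\tilde G_{-i}+G_{-i}(0)E_i$. Lemma \ref{lem:comp} gives $E_i>0$ on $[0,\bar s]$. Hence $\tilde G_{-i}\le G_{-i}$, with equality for a player who has no mass point. This identifies $\bar s$. The condition $G_{-i}(\bar s)=1$ then determines $G_{-i}(0)$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:payoffs}}
\begin{proof}
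Let $p\uparrow1$ in Lemma \ref{lem:basic}(iv). Since $B_i$ is closed, it contains $(0,\max\Theta_i)$. So the weakest type earns $v_i(0;0,\max\Theta_i)G_{-i}(0)$, and (i) follows from \eqref{eq:atoms}.

In (ii), $L_1=L_2$ and $L_1(G_1-G_2)=(c_2'-c_1')/v_1(s;s)>0$. If $G_2(0)=0$, Lemma \ref{lem:comp} gives $G_1(\bar s)>G_2(\bar s)$, which is false. Hence $G_2(0)>0=G_1(0)$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:many}}
\begin{proof}
An equilibrium exists by Lemma \ref{lem:basic}. Steps 1 and 2 show that every equilibrium satisfies (i)--(iii). Steps 3 and 4 show that these conditions have at most one solution.

\textit{Step 1: the local rule.} Fix an equilibrium. Condition (ii) follows from parts (i), (iii) and (v) of Lemma \ref{lem:basic}. So the threshold $A(s)$ is defined on $(0,\bar s)$. It is nonincreasing, since the indices $a_j(S_j(s))$ and $P(s)$ are. For almost every $s$, put
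\[
\lambda_i=-\frac{wP}{c'}\frac{S_i'}{S_i}\ge0,\qquad\tilde A=\sum_j\lambda_j-\delta P .
\]
We have $wH_i'=(c'/S_i)\sum_{j\ne i}\lambda_j$ and $M_i=c'(\theta+\delta R_i)$. By \eqref{eq:inc},
\begin{equation}\label{eq:slope}
\frac{\partial U_i(s,\theta)}{\partial s}=\frac{c'}{S_i}\bigl(\tilde A-\lambda_i-\theta S_i\bigr).
\end{equation}
Let $K(s)$ be the set of players whose support contains $s$. For almost every $s$, Lemma \ref{lem:basic}(v) gives $\lambda_i=\tilde A-a_i(S_i)$ for $i\in K(s)$, while $\lambda_i=0$ for the others. So $\tilde A$ is the positive root of \eqref{eq:A} when the indices outside $K(s)$ are raised to infinity. In particular, $\tilde A\ge A$ almost everywhere.

Take $i\notin K(s)$ with $p=S_i(s)<1$. The score $r=\sigma_i(p)$ is in her support, so $r<s$. It is optimal for type $\theta=\vartheta_i(p)$ by Lemma \ref{lem:basic}(iv). On $(r,s)$ we have $S_i=p$ and $\lambda_i=0$. Hence
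\[
0\ge U_i(s,\theta)-U_i(r,\theta)=\int_r^s\frac{c'(x)}p\bigl[\tilde A(x)-a_i(p)\bigr]dx\ge\frac{c(s)-c(r)}p\bigl[A(s)-a_i(p)\bigr].
\]
So every player outside $K(s)$ has an index of at least $A(s)$, and contributes nothing to \eqref{eq:A}. By uniqueness of the root, $\tilde A=A$ almost everywhere. Thus $\lambda_i=(A-a_i(S_i))^+$ for every $i$, which is \eqref{eq:ode}.

\textit{Step 2: no mass at the top.} Suppose that $j$ has a mass point at $\bar s$. By Lemma \ref{lem:basic}(ii), $S_l$ and $S_{l'}$ tend to zero as $s\uparrow\bar s$ for two other players $l,l'$. Raising all the remaining indices to infinity in \eqref{eq:A} shows that
\[
A\le a_l(S_l)+a_{l'}(S_{l'})+\delta P\to0 .
\]
Since $S_j(\bar s-)>0$, \eqref{eq:slope} shows that each type's payoff $U_j$ is strictly decreasing just below $\bar s$. It is continuous at $\bar s$ because $R_j(\bar s-)=0$. So $\bar s$ is optimal for no type of $j$, a contradiction. Together with Lemma \ref{lem:basic}, this proves (i).

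\textit{Step 3: behavior near the top.} Consider any solution of (i)--(iii). Let $Z=\{i:z_i=0\}$ and $\underline\theta_i=\min\Theta_i>0$. We show that
\begin{equation}\label{eq:ratio}
S_i(s)/S_j(s)\to\underline\theta_j/\underline\theta_i\qquad\text{as }s\uparrow\bar s,\text{ for }i,j\in Z .
\end{equation}
We may assume that $|Z|\ge2$. Fix $i\in Z$ and $s\in(0,\bar s)$. The function $S_i$ is locally Lipschitz and falls to zero. So for each $\varepsilon>0$ there is $t>s$ at which \eqref{eq:ode} holds, $S_i'(t)<0$, and $S_i(t)>S_i(s)-\varepsilon$. At such a point, $A(s)\ge A(t)>\underline\theta_iS_i(t)$. Therefore $A(s)\ge\underline\theta_iS_i(s)$.

By \eqref{eq:A} and \eqref{eq:ode},
\[
-\frac w{c'}R_i'=\delta R_i+\frac{\min\{A,a_i(S_i)\}}{S_i} .
\]
Near $\bar s$, the last term lies between $\underline\theta_i$ and $\vartheta_i(S_i)$, and so tends to $\underline\theta_i$. Also $R_i(\bar s)=0$. It follows that $R_i(s)\big/\int_s^{\bar s}(c'/w)\to\underline\theta_i$. Since $S_i/S_j=R_j/R_i$, this proves \eqref{eq:ratio}.

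\textit{Step 4: contraction.} Let $\xi=\log P(s)$. Summing \eqref{eq:ode} gives
\begin{equation}\label{eq:clock}
\frac{d\xi}{ds}=-\frac{c'}{w}\cdot\frac{A+\delta P}{P},
\end{equation}
which is bounded and bounded away from zero on compact subsets of $(0,\bar s)$. We can therefore regard $x_i=\log S_i$ as a function of $\xi\in(\xi_0,\xi_1]$. Here $\xi_0=\sum_i\log z_i$, which may be $-\infty$, and $\xi_1=\log P(0)$. The $x_i$ are nondecreasing and sum to $\xi$, so they are Lipschitz. Almost everywhere,
\begin{equation}\label{eq:share}
\frac{dx_i}{d\xi}=f_i:=\frac{\bigl(A-a_i(e^{x_i})\bigr)^+}{A+\delta e^{\xi}},\qquad\sum_if_i=1 .
\end{equation}
This expression is nondecreasing in $A$ and nonincreasing in $x_i$.

Take a second solution, marked with hats. On the common range of $\xi$, let $N=\sum_i(\hat x_i-x_i)^+$ and $J=\{i:\hat x_i>x_i\}$. Almost everywhere,
\[
\frac{dN}{d\xi}=\sum_{i\in J}(\hat f_i-f_i)=-\sum_{i\notin J}(\hat f_i-f_i).
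\]
If $\hat A\le A$, every term of the first sum is nonpositive. If $\hat A>A$, every term of the second sum is nonnegative. So $N$ is nonincreasing.

Let $\xi\downarrow\xi_0$. For $i\notin Z$, both $x_i$ and $\hat x_i$ tend to $\log z_i$. For $i,j\in Z$, \eqref{eq:ratio} gives $(\hat x_i-x_i)-(\hat x_j-x_j)\to0$. The differences $\hat x_i-x_i$ sum to zero, so each tends to zero. Hence $N\equiv0$, and $\hat x=x$ on the common range.

By (ii), $\xi_1$ is the first value of $\xi$ at which at most one $x_i$ is negative. So $\hat\xi_1=\xi_1$. Finally, \eqref{eq:clock} gives
\begin{equation}\label{eq:recover}
\int_0^s\frac{c'(x)}{w(x)}\,dx=\int_{\log P(s)}^{\xi_1}\frac{e^\xi}{A+\delta e^\xi}\,d\xi ,
\end{equation}
which determines $P$, and hence every $S_i$, as a function of the score.
\end{proof}

\paragraph{Proof of Corollary \ref{cor:many}}
\begin{proof}
Before \eqref{eq:recover}, the comparison in Step 4 does not require the two solutions to share $w$ and $c$. So the joint distribution of $\theta_i$ and $\int_0^{s_i}(c'/w)$ does not depend on them. This proves (i).

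In (ii), $a_i\le a_j$. By \eqref{eq:share}, $f_j\le f_i$ wherever $x_j>x_i$, so $(x_j-x_i)^+$ is nonincreasing in $\xi$. It tends to zero as $\xi\downarrow\xi_0$. This is immediate if $z_i=z_j>0$, and follows from \eqref{eq:ratio} otherwise.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:counter}}
\begin{proof}
We specify two strategy profiles, and then payoffs that make both equilibria.

\textit{Strategies.} Define a ``late'' survival function $S^\ell$ on $[0,1]$. It equals $1$ on $[0,\frac14]$, and it equals $t(2-t)$ on $[\frac14,1]$, where $t=\sqrt{4(1-s)/3}$. Define an ``early'' survival function by $S^e=(1-s)/S^\ell$. On $[\frac14,1]$ it equals $\frac34t/(2-t)$.

Fix distinct points $y_1,y_3\in(0,\frac1{10})$. For $i\in\{1,3\}$, let $Q_i$ be a survival function that is continuously differentiable on $[0,1)$ with negative derivative. Let it equal $\sqrt{1-s}$ outside a small neighborhood of $y_i$, the two neighborhoods being disjoint subsets of $(0,\frac1{10})$. We can make $|Q_i'(y_i)|$ arbitrarily large while keeping $Q_i$ arbitrarily close to $\sqrt{1-s}$.

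In \textit{profile $i$}, Player $i$ uses $S^\ell$, Player 2 uses $Q_i$, and the remaining player $j$ uses $S^e$. Give Player 2 the payoffs $v_2=1$ and $c_2(s)=s$. In both profiles $R_2=1-s$, so she earns zero at every score in $[0,1]$.

\textit{Payoffs of Player $i\in\{1,3\}$.} She faces $H^\ell=1-Q_iS^e$ when she is late, and $H^e=1-Q_jS^\ell$ when she is early. Their densities $h^\ell$ and $h^e$ are continuous and positive on $[0,1]$. On $[\frac1{10},1]$ they do not depend on the perturbations, and on $[\frac1{10},\frac14]$ we have $h^\ell/h^e=3(1-s)>1$. Fix $\varepsilon>0$ strictly below both densities on $[\frac16,1]$.

The ratio $h^\ell/h^e$ can be made arbitrarily large at $y_i$ and arbitrarily small at $y_j$. We can therefore choose continuous bumps $k^+,k^-\ge0$, supported in $(0,\frac1{10})$ near these two points, and continuous coefficients $\alpha^+,\alpha^-\ge0$ such that
\begin{equation}\label{eq:cone}
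\alpha^+(s)\int k^+dH+\alpha^-(s)\int k^-dH=h(s)-\varepsilon\qquad\text{for }s\in[\tfrac16,1],
\end{equation}
both for $(H,h)=(H^e,h^e)$ and for $(H,h)=(H^\ell,h^\ell)$. Indeed, the two vectors $(\int k^\pm dH^e,\int k^\pm dH^\ell)$ can be made to point arbitrarily close to the two axes. Their cone then contains the compact set of vectors $(h^e(s)-\varepsilon,h^\ell(s)-\varepsilon)$.

Extend $\alpha^\pm$ to continuous nonnegative functions with compact support. Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[0,\frac16]$ and to $1$ on $[\frac14,\infty)$. Let $w$ be positive and continuous, equal to a constant $W$ on $[0,\frac18]$ and to $1$ on $[\frac16,\infty)$. Set $c_i(0)=0$ and
\begin{align*}
v_i(s;y)&=w(y)-\int_0^s\chi(x)\bigl[\alpha^+(x)k^+(y)+\alpha^-(x)k^-(y)\bigr]dx,\\
c_i'(s)&=(1-\chi(s))\,w(s)h^e(s)+\chi(s)\varepsilon .
\end{align*}
Then $v_i(s;s)=w(s)>0$ and $v_i'\le0<c_i'$. The value $v_i$ is bounded, and it is positive if $W$ is large. The cost $c_i$ is unbounded. So A1--A5 hold.

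\textit{Verification.} By \eqref{eq:inc}, \eqref{eq:cone} and $\chi w=\chi$, Player $i$'s marginal payoff against either density $h$ is
\[
U_i'=(1-\chi)\,w\,(h-h^e)\qquad\text{on }[0,1].
\]
When she is early, her payoff is zero throughout $[0,1]$. When she is late, her payoff on $[0,\frac18]$ is $W[Q_j-(1-s)Q_i]$. The bracket equals the increasing function $s\sqrt{1-s}$ on $[\frac1{10},\frac18]$, and is uniformly close to it on $[0,\frac1{10}]$. So its maximum on $[0,\frac18]$ is positive and is attained at $\frac18$. Her payoff is nondecreasing on $[\frac18,\frac14]$, and constant on her support $[\frac14,1]$. By A2, no player gains from a score above one. Both profiles are equilibria, and in profile $i$ only Player $i$ has a positive payoff.
\end{proof}

\subsection*{Appendix II\quad Removing assumptions}

In our model, the loser's payoff does not depend on the winner's score. Theorem \ref{thm:two} fails without this restriction. Consider two symmetric players with payoffs
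\[
\mathbf 1\{i\text{ wins}\}-\theta_i\int_0^{s_i}K(x,s_{-i})\,dx ,
\]
where $K$ is positive and continuous. Let $\theta_i=e^{-\eta u_i}$, with $u_i$ uniform on $[0,1]$ and $\eta>0$. Scores are costly for both the winner and the loser, and types are ordered.

Suppose that a distribution $G$ on $[0,1]$, with a positive continuous density $g$, satisfies
\begin{equation}\label{eq:fred}
\int_0^1K(s,y)g(y)\,dy=g(s)e^{\eta G(s)}\qquad\text{for }s\in[0,1].
\end{equation}
Against $G$, the marginal payoff of type $e^{-\eta u}$ is $g(s)[1-e^{\eta(G(s)-u)}]$ on $[0,1]$, and it is negative above one. Her best response is $G^{-1}(u)$. So $G$ is the score distribution of a symmetric equilibrium.

Let $\hat g$ be the piecewise linear density whose values at $0,\frac1{10},\dots,1$ are
\[
1,\ \tfrac12,\ \tfrac12,\ \tfrac74,\ \tfrac54,\ 1,\ \tfrac32,\ \tfrac32,\ \tfrac14,\ \tfrac34,\ 1 .
\]
Its unique maximum is at $0.3$, where $\hat G=0.2375<0.3$. Its unique minimum is at $0.8$, where $\hat G=0.8625>0.8$. For small $\eta$, the function $\rho(s)=\hat g(s)e^{\eta(\hat G(s)-s)}$ therefore lies strictly between $\frac14$ and $\frac74$.

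Choose positive continuous probability densities $k^\pm$ on $[0,1]$ with $\int k^-\hat g<\min\rho$ and $\int k^+\hat g>\max\rho$. Let $K(s,\cdot)$ be $e^{\eta s}$ times the mixture of $k^+$ and $k^-$ whose integral against $\hat g$ is $\rho(s)$. Extend $K$ by holding each argument at one when it exceeds one. Then \eqref{eq:fred} holds both for the uniform distribution and for $\hat G$, so the game has two symmetric equilibria.

\end{document}
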